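\documentclass[11pt,reqno]{amsart}

\usepackage[centertableaux]{ytableau}
\usepackage[margin=3.3cm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\soc}{so}
\DeclareMathOperator{\oc}{o}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\coef}[1]{\langle z^{#1}\rangle}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Skew characters through tridiagonal matrices]{Skew symplectic and
orthogonal characters through tridiagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skew characters of the symplectic and orthogonal groups satisfy dual
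Jacobi--Trudi and Lascoux--Pragacz formulae, which Albion, Fischer,
H\"ongesberg and Schreier-Aigner proved using lattice paths. We give a short
proof that starts from the tableaux of Koike and Terada and treats the three
families of characters at once. In one variable a skew character is a minor of
a tridiagonal matrix, because the skew shape and the minor break up into the
same blocks. The Cauchy--Binet formula then gives the dual Jacobi--Trudi
formulae in any number of variables. Evaluating the same minor in two other
ways yields the ordinary Jacobi--Trudi and the Lascoux--Pragacz formulae.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The irreducible characters of the classical groups can be written both as sums
over tableaux and as determinants. For the general linear group the best known
determinants are those of Jacobi--Trudi, its dual, and Giambelli. All three
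extend to skew Schur polynomials, the last one by work of Lascoux and
Pragacz~\cite{LP84}. For the symplectic and orthogonal groups and straight
shapes, formulae of Jacobi--Trudi type go back to Weyl~\cite{Weyl}, and those
of Giambelli type to Abramsky, Jahn and King~\cite{AJK}. Fulmek and
Krattenthaler~\cite{FK} later proved most of them with lattice paths.

Skew symplectic and orthogonal characters were introduced by Koike and
Terada~\cite{KT}, who described them by tableaux; see also~\cite{AF}. Jing, Li
and Wang~\cite{JLW} found Jacobi--Trudi formulae in the symplectic and even
orthogonal cases by means of vertex operators. Albion, Fischer, H\"ongesberg
and Schreier-Aigner~\cite{AFHS} then proved dual Jacobi--Trudi, Jacobi--Trudi
and Lascoux--Pragacz-type formulae for all three families. Their argument
combines the Lindstr\"om--Gessel--Viennot lemma with a modified reflection
principle and a separate path enumeration for each family. The even orthogonal
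case requires a further sign-reversing involution, and the Lascoux--Pragacz
formulae require a second path model with its own involution. A vertex operator
proof of the two odd orthogonal Jacobi--Trudi formulae has since been given
in~\cite{JLWY} and its appendix.

The aim of this paper is to give a simpler proof of all the formulae
of~\cite{AFHS}. The idea is to look at one variable at a time. A tableau in one
variable has at most two cells in each column, and it falls apart into blocks
which can be filled independently. A minor of a tridiagonal matrix falls apart
in exactly the same way, and the factors agree. The Cauchy--Binet formula takes
care of the remaining variables. The three families differ only in the top left
corner of the tridiagonal matrix, so that the even orthogonal case needs no
separate argument. We use nothing beyond the definition of the tableaux and
textbook facts about partitions and determinants. In particular, no character
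formula is assumed, even for straight shapes. Unlike the proof in~\cite{AFHS},
ours is not bijective.

The individual ingredients have a history. Adding one variable at a time is the
transfer matrix method, which is standard for Schur functions; see, e.g.,
\cite{ZJ}. The factorisation of the minors of a tridiagonal matrix is
classical~\cite[Chapter~II]{GK}. Our matrix describes a multiplication in an
auxiliary variable. This reflects the equivalence between branching rules and
Pieri rules that comes from dual Cauchy identities, as used by
Okounkov~\cite{Okounkov} and by van Diejen and Emsiz~\cite{vDE}. Minors of the
resulting Toeplitz$\pm$Hankel matrices were related to group integrals and to
straight characters by Garc\'ia-Garc\'ia and Tierz~\cite{GGT}, and Sergeev and
Veselov~\cite{SV} derived Jacobi--Trudi and Giambelli formulae for straight
shapes from three-term recurrences. Finally, it is well known that such
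formulae can be deduced from one another by general identities for
minors~\cite{Mac92,Okada}. Our contribution is the direct comparison of the
Koike--Terada tableaux with tridiagonal minors in Lemma~\ref{lem:one}, and the
uniform proof that results from it.

The formulae are stated in Section~\ref{sec:definitions}. In
Section~\ref{sec:tableaux} we define the tableaux and the matrices.
Section~\ref{sec:dual} proves the dual Jacobi--Trudi formulae, and
Sections~\ref{sec:JT} and~\ref{sec:Giambelli} deduce the Jacobi--Trudi and the
Giambelli formulae respectively.

\section{Definitions and main results}
\label{sec:definitions}

We identify a \defn{partition} $\la$ with its Young diagram, whose cell $(i,j)$
lies in row $i$ and column $j$. We write $l(\la)$ for its length and $\la'$ for
its conjugate, and we pad partitions with zeros when needed. The rectangle with
$k$ rows and $N$ columns is $(N^k)$. If $\la$ has $p$ diagonal cells, its
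\defn{Frobenius notation} is
$(\alpha_1,\dots,\alpha_p\vert\beta_1,\dots,\beta_p)$ with $\alpha_i=\la_i-i$
and $\beta_i=\la_i'-i$. The \defn{Iverson bracket} $[P]$ is $1$ or $0$
according as the statement $P$ holds or not.

Let $m$ and $n$ be non-negative integers and $\x=(x_1,\dots,x_n)$. Throughout,
$e_r$ and $h_r$ are the elementary and complete homogeneous symmetric
polynomials in the $2n$ variables $x_1,x_1^{-1},\dots,x_n,x_n^{-1}$; they
vanish for $r<0$. For partitions with $l(\mu)\leq m$ and $l(\la)\leq m+n$, the
\defn{skew symplectic}, \defn{odd orthogonal} and \defn{even orthogonal
characters} $\spc^m_{\la/\mu}(\x)$, $\soc^m_{\la/\mu}(\x)$ and
$\oc^m_{\la/\mu}(\x)$ are the generating functions of the tableaux in
Section~\ref{sec:KT}. They are zero unless $\mu\subseteq\la$. We let $\chi$
stand for any one of $\spc$, $\soc$ and $\oc$, and call it the \defn{type}.

The following three results are Theorems~2.1--2.3 of~\cite{AFHS}. In each of
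them $\mu\subseteq\la$, $l(\mu)\leq m$ and $l(\la)\leq m+n$.

\begin{thm}\label{thm:dual}
For every positive integer $N\geq\la_1$,
\begin{subequations}\label{eq:dual}
\begin{align}
\spc^m_{\la/\mu}(\x)&=\det_{1\leq i,j\leq N}
\big(e_{\la'_i-\mu'_j-i+j}-e_{\la'_i+\mu'_j-i-j-2m}\big),\\
\soc^m_{\la/\mu}(\x)&=\det_{1\leq i,j\leq N}
\big(e_{\la'_i-\mu'_j-i+j}+e_{\la'_i+\mu'_j-i-j-2m+1}\big),\\
\oc^m_{\la/\mu}(\x)&=\frac{1}{2^{[m=l(\mu)]}}\det_{1\leq i,j\leq N}
\big(e_{\la'_i-\mu'_j-i+j}+e_{\la'_i+\mu'_j-i-j-2m+2}\big).
\label{eq:dual-o}
\end{align}
\end{subequations}
\end{thm}

The value $N=0$ is also admitted in~\cite{AFHS}. It forces
$\la=\mu=\varnothing$, and the formulae then read $1=1$, provided that the
prefactor in \eqref{eq:dual-o} is omitted.

\begin{thm}\label{thm:JT}
For every integer $K\geq l(\la)$,
\begin{subequations}\label{eq:JT}
\begin{align}
\spc^m_{\la/\mu}(\x)&=\det_{1\leq i,j\leq K}
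\big(h_{\la_i-\mu_j-i+j}+[j>m+1]h_{\la_i-i-j+2m+2}\big),\\
\soc^m_{\la/\mu}(\x)&=\det_{1\leq i,j\leq K}
\big(h_{\la_i-\mu_j-i+j}+[j>m]h_{\la_i-i-j+2m+1}\big),\\
\oc^m_{\la/\mu}(\x)&=\det_{1\leq i,j\leq K}
\big(h_{\la_i-\mu_j-i+j}-[j>m]h_{\la_i-i-j+2m}\big).
\end{align}
\end{subequations}
\end{thm}

\begin{thm}\label{thm:Giambelli}
If $\la=(\alpha_1,\dots,\alpha_p\vert\beta_1,\dots,\beta_p)$ and
$\mu=(\gamma_1,\dots,\gamma_q\vert\delta_1,\dots,\delta_q)$, then in each of
the three types
\begin{equation}\label{eq:Giambelli}
\chi^m_{\la/\mu}(\x)=(-1)^q\det\begin{pmatrix}
\big(\chi^m_{(\alpha_i\vert\beta_j)}(\x)\big)_{1\leq i,j\leq p}&
\big(\chi^m_{(\alpha_i)/(\gamma_j)}(\x)
\big)_{\substack{1\leq i\leq p\\1\leq j\leq q}}\\[2mm]
\big(\chi^m_{(1^{\beta_j+1})/(1^{\delta_i+1})}(\x)
\big)_{\substack{1\leq i\leq q\\1\leq j\leq p}}&0
\end{pmatrix}.
\end{equation}
\end{thm}

\section{Tableaux and tridiagonal matrices}
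\label{sec:tableaux}

\subsection{Skew \texorpdfstring{$(n,m)$}{(n,m)}-tableaux}
\label{sec:KT}

We recall the tableaux of Koike and Terada~\cite{KT} in the notation of
\cite[\S3]{AFHS}. Consider the alphabet
\[
\check1<\hat1<\ov1<1<\dots<\check n<\hat n<\ov n<n,
\]
in which the letters $\check\imath,\hat\imath,\ov\imath,i$ are said to have
\defn{index} $i$. An \defn{$(n,m)$-tableau} of shape $\la/\mu$ is a filling of
$\la/\mu$ with these letters which increases weakly along rows and strictly
down columns, and which satisfies the following for $1\leq i\leq n$.
\begin{itemize}
\item[(T1)] Letters of index $i$ occur only in the first $m+i$ rows.
\item[(T2)] In type $\spc$ the letters $\check\imath$ and $\hat\imath$ do not
occur. In type $\soc$ the letter $\check\imath$ does not occur, and
$\hat\imath$ may occur only in the cell $(m+i,1)$. In type $\oc$ either neither
of them occurs, or each occurs once, with $\check\imath$ in $(m+i-1,1)$ and
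$\hat\imath$ in $(m+i,1)$.
\item[(T3)] In type $\oc$, if the cell $(m+i,1)$ contains $\ov\imath$, then
every $i$ in row $m+i$ has an $\ov\imath$ directly above it.
\end{itemize}
An entry $i$ has weight $x_i$, an entry $\ov\imath$ has weight $x_i^{-1}$, and
all other entries have weight $1$. The weight of a tableau is the product of
the weights of its entries, and $\chi^m_{\la/\mu}(\x)$ is the sum of the
weights of all $(n,m)$-tableaux of shape $\la/\mu$ and type $\chi$.

For a given $i$, conditions (T1)--(T3) involve only the letters of index $i$
and the number $m+i$. Separating the letters of index $n$ from the others
therefore cuts an $(n,m)$-tableau into an arbitrary $(n-1,m)$-tableau of some
shape $\nu/\mu$ and, after relabelling, an arbitrary $(1,m+n-1)$-tableau of
shape $\la/\nu$. This gives, for $n\geq1$, the \defn{branching rule}
\begin{equation}\label{eq:branching}
\chi^m_{\la/\mu}(x_1,\dots,x_n)=\sum_{l(\nu)\leq m+n-1}
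\chi^m_{\nu/\mu}(x_1,\dots,x_{n-1})\,\chi^{m+n-1}_{\la/\nu}(x_n).
\end{equation}

\subsection{The transfer matrix}
\label{sec:matrix}

Put $t=x+x^{-1}$. Let $T(x)=(T_{ab})_{a,b\geq0}$ be the tridiagonal matrix with
$t$ on the diagonal and $1$ directly above and below it, except that
\[
T_{00}=t+1\ \text{ in type $\soc$}\qquad\text{and}\qquad
T_{10}=2\ \text{ in type $\oc$}.
\]
Our \defn{transfer matrix} is the product
\[
M\coloneqq T(x_1)T(x_2)\cdots T(x_n).
\]
Since the factors are tridiagonal with $1$ above the diagonal,
\begin{equation}\label{eq:band}
M_{a,a+n}=1\qquad\text{and}\qquad M_{ab}=0\ \text{ for $b>a+n$}.
\end{equation}

To compute $M$, let $(\ka,\ep)$ be $(2,-1)$, $(1,1)$ and $(0,1)$ in types
$\spc$, $\soc$ and $\oc$ respectively. For $a\geq0$ set
\[
\phi_a\coloneqq z^a+\ep z^{-a-\ka},
\]
with the one exception that $\phi_0\coloneqq1$ in type $\oc$. (Up to the factor
$\phi_0$, these are Chebyshev polynomials in $z+z^{-1}$.) Also set
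\[
E\coloneqq\prod_{i=1}^n\big(z+z^{-1}+x_i+x_i^{-1}\big)
=z^n\prod_{i=1}^n\big(1+x_iz^{-1}\big)\big(1+x_i^{-1}z^{-1}\big)
=\sum_{r\geq0}e_rz^{n-r}.
\]

\begin{lem}\label{lem:entries}
For all $a\geq0$ we have $E\phi_a=\sum_{b\geq0}M_{ab}\phi_b$. Consequently
\begin{equation}\label{eq:entries}
M_{ab}=\frac{e_{n+a-b}+\ep\,e_{n-a-b-\ka}}{2^{[a=\ka=0]}}.
\end{equation}
\end{lem}

\begin{proof}
We have $(z+z^{-1})\phi_a=\phi_{a+1}+\phi_{a-1}$, where $\phi_{-1}\coloneqq0$,
with two exceptions: in type $\soc$ we have $(z+z^{-1})\phi_0=\phi_1+\phi_0$,
and in type $\oc$ we have $(z+z^{-1})\phi_1=\phi_2+2\phi_0$. Hence
$(z+z^{-1}+t)\phi_a=\sum_bT_{ab}\phi_b$, and the first claim follows by
iteration. The only non-negative power of $z$ in $\phi_b$ is $z^b$. Thus
$M_{ab}$ is the coefficient of $z^b$ in $E\phi_a$, which is
\eqref{eq:entries}.
\end{proof}

\subsection{Skew characters as minors}

For a matrix $A$ we denote by $A_{I,J}$ the submatrix with rows in $I$ and
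columns in $J$, both taken in increasing order. Fix $N\geq1$, and for
$\nu\subseteq(N^k)$ let
\[
I_k(\nu)\coloneqq\{k-\nu'_j+j-1:1\leq j\leq N\}.
\]
These numbers increase strictly with $j$, and $I_k$ is a bijection from the
partitions contained in $(N^k)$ to the $N$-subsets of $\{0,\dots,k+N-1\}$. By
\cite[Chapter~I, (1.7)]{Mac},
\begin{equation}\label{eq:complement}
\{0,\dots,k+N-1\}\setminus I_k(\nu)=\{\nu_i+k-i:1\leq i\leq k\}.
\end{equation}
The three theorems of Section~\ref{sec:definitions} will all be read off from
the following one, in which we do not assume that $\mu\subseteq\la$.

\begin{thm}\label{thm:minor}
For $\mu\subseteq(N^m)$ and $\la\subseteq(N^{m+n})$,
\[
\chi^m_{\la/\mu}(\x)=\det M_{I_m(\mu),\,I_{m+n}(\la)}.
\]
\end{thm}

\section{Proofs of the dual Jacobi--Trudi formulae}
\label{sec:dual}

We first prove Theorem~\ref{thm:minor} for $n=1$, and then for all $n$.
Theorem~\ref{thm:dual} follows by inserting the entries of $M$.

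\subsection{One variable}

The proof of the next lemma is illustrated in Figure~\ref{fig:blocks}.

\begin{lem}\label{lem:one}
For $\mu\subseteq(N^m)$ and $\la\subseteq(N^{m+1})$ we have
$\chi^m_{\la/\mu}(x)=\det T(x)_{I_m(\mu),\,I_{m+1}(\la)}$.
\end{lem}

\begin{figure}[htb]
\centering
\begin{ytableau}
\none&\none&\none&\none&D&D\\
\none&\none&B&C\\
A&A&B
\end{ytableau}
\qquad\qquad
$\left(\begin{array}{cc|c|c|cc}
t&1&0&0&0&0\\
2&t&1&0&0&0\\ \hline
0&0&1&1&0&0\\ \hline
0&0&0&t&0&0\\ \hline
0&0&0&0&t&1\\
0&0&0&0&1&t
\end{array}\right)$
\caption{The blocks $A,B,C,D$ of the shape $(6,4,3)/(4,2)$ (left) and the
corresponding submatrix of $T(x)$ in type $\oc$ for $m=2$ and $N=6$ (right).
On both sides the blocks contribute $t^2-2$, $1$, $t$ and $t^2-1$.}
\label{fig:blocks}
\end{figure}

\begin{proof}
Let $a_1<\dots<a_N$ and $b_1<\dots<b_N$ be the elements of $I_m(\mu)$ and
$I_{m+1}(\la)$, so that $\la'_j-\mu'_j=a_j-b_j+1$. We join $j$ to $j+1$ if
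\[
a_j=b_j\quad\text{and}\quad a_{j+1}=b_{j+1}=a_j+1,
\]
that is, if columns $j$ and $j+1$ of $\la/\mu$ have one cell each and these lie
in the same row. This divides $\{1,\dots,N\}$ into intervals, which we call
\defn{blocks}.

\smallskip
\emph{The minor factors over the blocks.}
If $j$ is not joined to $j+1$, then $b_{j+1}\geq a_j+2$ or $a_{j+1}\geq b_j+2$.
Indeed, otherwise
\[
b_{j+1}\leq a_j+1\leq a_{j+1}\leq b_j+1\leq b_{j+1},
\]
and equality holds throughout. As $T(x)$ is tridiagonal, the entries
$T_{a_k,b_l}$ vanish for all $k\leq j<l$ in the first case, and for all
$l\leq j<k$ in the second. So the determinant splits at $j$, and it is the
product of the minors belonging to the blocks.

\smallskip
\emph{The character factors over the blocks.}
By (T2), a column of a $(1,m)$-tableau is a subword of $\ov1\,1$, except that a
first column ending in row $m+1$ may also be $\hat1$ in type $\soc$, or
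$\check1\,\hat1$ in type $\oc$. If $\la_j'-\mu_j'\notin\{0,1,2\}$ for some $j$,
there are thus no tableaux. The minor then vanishes as well, because $\{j\}$ is
a block and $T_{a_j,b_j}=0$. So suppose that every column has $0$, $1$ or $2$
cells.

Take two horizontally adjacent cells in different blocks. At least one of them
lies in a column with two cells. In a skew shape, a cell above the left one
forces a cell above the right one, and a cell below the right one forces a cell
below the left one. Hence either the left cell is the top of a two-cell column
and holds a letter $\leq\ov1$, or the right cell is the bottom of a two-cell
column and holds $1$. Since the right cell always holds $\ov1$ or $1$, the row
inequality between the two cells is automatic.

Condition (T3) applies only if $(m+1,1)$ holds $\ov1$, and then the first block
is a row of cells starting at $(m+1,1)$. Every other cell of row $m+1$ is the
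bottom of a two-cell column, and so has $\ov1$ above it. Thus (T3) says just
that a first block starting at $(m+1,1)$ does not contain both $\ov1$ and $1$.
It follows that the blocks can be filled independently.

\smallskip
\emph{The factors agree.}
Note that column $j$ contains the cell $(m+1,1)$ exactly when $b_j=0$. An empty
column contributes $1=T_{a,a+1}$, where $a=a_j$. A two-cell column contributes
$T_{a,a-1}$: it has the single filling $\ov1\,1$, of weight $1$, unless $a=1$
in type $\oc$, where $\check1\,\hat1$ is a second filling of weight $1$.

Any other block is a row of $r\geq1$ cells, and its minor $d_r$ is the
principal minor of $T(x)$ on some set $\{a,\dots,a+r-1\}$. With
$u_r\coloneqq x^r+x^{r-2}+\dots+x^{-r}$, the generating function $g_r$ of its
fillings is as follows.
\[
\begin{array}{l|c|c|c}
&g_r&g_1&g_2\\ \hline
\text{$a>0$, or type $\spc$}&u_r&t&t^2-1\\
\text{$a=0$ in type $\soc$}&u_r+u_{r-1}&t+1&t^2+t-1\\
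\text{$a=0$ in type $\oc$}&x^r+x^{-r}&t&t^2-2
\end{array}
\]
Here $u_r$ counts the weakly increasing words in $\ov1$ and $1$, the term
$u_{r-1}$ counts the fillings that begin with $\hat1$, and the last line comes
from (T3). In every case $g_1=T_{aa}=d_1$ and $g_2=tT_{aa}-T_{a+1,a}=d_2$. For
$r\geq3$ we have $g_r=tg_{r-1}-g_{r-2}$, and expansion along the last row gives
$d_r=td_{r-1}-d_{r-2}$. Hence $g_r=d_r$.
\end{proof}

\subsection{Several variables}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We use induction on $n$. For $n=0$ both sides equal $[\la=\mu]$. For $n\geq1$
write $M=M'T(x_n)$ with $M'=T(x_1)\cdots T(x_{n-1})$. By \eqref{eq:band}, the
rows of $M'$ indexed by $I_m(\mu)$ vanish outside the columns
$0,\dots,m+n+N-2$. The $N$-subsets of these columns are the sets
$I_{m+n-1}(\nu)$, so the Cauchy--Binet formula reads
\[
\det M_{I_m(\mu),\,I_{m+n}(\la)}=\sum_{\nu\subseteq(N^{m+n-1})}
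\det M'_{I_m(\mu),\,I_{m+n-1}(\nu)}\,
\det T(x_n)_{I_{m+n-1}(\nu),\,I_{m+n}(\la)}.
\]
By the induction hypothesis and Lemma~\ref{lem:one}, this is the right-hand
side of \eqref{eq:branching}, to which only partitions $\nu\subseteq\la$
contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
For $a=m-\mu'_j+j-1$ and $b=m+n-\la'_i+i-1$, the numerator of
\eqref{eq:entries} is
\[
e_{\la'_i-\mu'_j-i+j}+\ep\,e_{\la'_i+\mu'_j-i-j-2m+2-\ka},
\]
which is the $(i,j)$ entry in \eqref{eq:dual}. Moreover, $a=0$ if and only if
$j=1$ and $l(\mu)=m$, which accounts for the prefactor in type $\oc$. Now apply
Theorem~\ref{thm:minor}.
\end{proof}

\section{Proofs of the Jacobi--Trudi formulae}
\label{sec:JT}

As in \cite[\S5]{AFHS}, we pass to the ordinary formulae by Jacobi's theorem on
complementary minors \cite[Lemma~A.42]{FH}. If $\det H=1$ and $|I|=|J|$, it
states that
\begin{equation}\label{eq:Jacobi}
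\det(H^{-1})_{I,J}=(-1)^{\Sigma I+\Sigma J}\det H_{J^c,I^c},
\end{equation}
where $\Sigma I$ is the sum of the elements of $I$ and $I^c$ is its complement.
Since $M$ describes multiplication by $E$, we obtain a suitable $H$ by dividing
by $E$.

\begin{proof}[Proof of Theorem~\ref{thm:JT}]
The entries in \eqref{eq:JT} are
\begin{equation}\label{eq:JT-entry}
h_{\la_i-\mu_j-i+j}-(-1)^\ka\ep\,[j>m+\ka/2]\,h_{\la_i-i-j+2m+\ka}.
\end{equation}
For $i>l(\la)$ and $j\leq i$ this equals $[i=j]$. So the determinant does not
depend on $K\geq l(\la)$, and we may take $K=m+n$. Fix $N\geq\max(\la_1,1)$.

Write $\coef{a}f$ for the coefficient of $z^a$ in a Laurent series $f$ in
$z^{-1}$, and for $a\in\mathbb{Z}$ let
\[
\pi_a(f)\coloneqq\coef{a}f-\ep\,[a<-\ka/2]\,\coef{-a-\ka}f.
\]
Then $\pi_a(\phi_b)=[a=b]$ for all $b\geq0$. Indeed, $\coef{a}\phi_b$ equals
$[a=b]$ if $a\geq-\ka/2$, and it equals $\ep\coef{-a-\ka}\phi_b$ otherwise.
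Define
\[
H_{bc}\coloneqq\pi_{c-n}(\phi_b/E)\qquad\text{for $0\leq b,c<K+N$}.
\]
Only coefficients of powers $z^a$ with $a\geq-n$ enter here. Since
$1/E=\sum_{r\geq0}(-1)^rh_rz^{-n-r}$, they are the same for $\phi_b/E$ as for
$z^b/E$. Therefore
\begin{equation}\label{eq:H}
H_{bc}=(-1)^{b-c}
\big(h_{b-c}-(-1)^\ka\ep\,[c-n<-\ka/2]\,h_{b+c-2n+\ka}\big).
\end{equation}
Whenever the second term is present, its subscript is less than $b-c$. Hence
$H$ is lower-unitriangular. For $0\leq a<m+N$, Lemma~\ref{lem:entries} and
\eqref{eq:band} give
\[
\sum_{b=0}^{K+N-1}M_{ab}H_{bc}=\pi_{c-n}(\phi_a)=[c=a+n],
\]
so that $M_{ab}=(H^{-1})_{a+n,b}$ for $0\leq b<K+N$. Adding $n$ to the elements
of $I_m(\mu)$ gives $I_K(\mu)$, and Theorem~\ref{thm:minor} becomes
\[
\chi^m_{\la/\mu}(\x)=\det(H^{-1})_{I_K(\mu),\,I_K(\la)}.
\]
By \eqref{eq:Jacobi} and \eqref{eq:complement}, this is up to sign the minor of
$H$ with rows $b=\la_i+K-i$ and columns $c=\mu_j+K-j$, where $1\leq i,j\leq K$.
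The sign cancels against the factors $(-1)^{b-c}$ in \eqref{eq:H}, because
$\Sigma I+\Sigma J\equiv\Sigma I^c+\Sigma J^c\pmod 2$. Finally, $\mu_j=0$ for
$j>m$, so $c-n<-\ka/2$ is equivalent to $j>m+\ka/2$, and the expression in
parentheses in \eqref{eq:H} is \eqref{eq:JT-entry}.
\end{proof}

\section{Proofs of the Giambelli formulae}
\label{sec:Giambelli}

It remains to evaluate the minor of Theorem~\ref{thm:minor} in Frobenius
coordinates. We border it and take a Schur complement, as in the usual proof of
Sylvester's determinant identity.

\begin{proof}[Proof of Theorem~\ref{thm:Giambelli}]
Fix $N\geq\max(\la_1,1)$ and put
\begin{align*}
D&\coloneqq\{m-1-\delta_i:1\leq i\leq q\},&
R&\coloneqq\{m+s:0\leq s<N\},\\
B&\coloneqq\{m+n-1-\beta_j:1\leq j\leq p\},&
C&\coloneqq\{m+n+s:0\leq s<N\}.
\end{align*}
By the definition of $I_k$ and \eqref{eq:complement}, the set $I_m(\mu)$ is
$D\cup R$ with the numbers $m+\gamma_j$ removed, and $I_{m+n}(\la)$ is
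$B\cup C$ with the numbers $m+n+\alpha_i$ removed. Let $X\coloneqq M_{D,B}$,
$Y\coloneqq M_{R,B}$ and $Z\coloneqq M_{R,C}$. By \eqref{eq:band} we have
$M_{D,C}=0$, and $Z$ is lower-unitriangular. Number the rows and columns of $Z$
by $0\leq s<N$, and define a $p\times N$ matrix $U$ and an $N\times q$ matrix
$V$ by
\[
U_{is}\coloneqq(-1)^s[s=\alpha_i],\qquad V_{sj}\coloneqq(-1)^s[s=\gamma_j].
\]
We compute in two ways the determinant
\[
\Delta\coloneqq\det\begin{pmatrix}0&0&U\\X&0&0\\Y&V&Z\end{pmatrix},
\]
whose diagonal blocks have sizes $p$, $q$ and $N$.

First expand $p$ times along the top row, and then $q$ times along column
$p+1$. As the $\alpha_i$ and the $\gamma_j$ decrease, the only non-zero entry is
at the position $(1,p+q+1+\alpha_i)$ in the $i$-th step of the first kind, and
at $(q+1+\gamma_j,p+1)$ in the $j$-th step of the second kind. Each of the
$p+q$ steps thus gives a factor $(-1)^{p+q}$. What is left is the minor of
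Theorem~\ref{thm:minor}, so $\Delta=(-1)^{p+q}\chi^m_{\la/\mu}(\x)$.

Second, use $Z$ to clear $U$ by row operations. Since $\det Z=1$, this gives
\[
\Delta=\det\begin{pmatrix}-UZ^{-1}Y&-UZ^{-1}V\\X&0\end{pmatrix},
\]
and hence
\begin{equation}\label{eq:Schur}
\chi^m_{\la/\mu}(\x)=(-1)^q
\det\begin{pmatrix}UZ^{-1}Y&UZ^{-1}V\\X&0\end{pmatrix}.
\end{equation}

We now identify the entries. The $(i,j)$ entry of $UZ^{-1}Y$ depends on $\la$
and $\mu$ only through $\alpha_i$ and $\beta_j$. Applying \eqref{eq:Schur} to
the shape $(\alpha_i\vert\beta_j)/\varnothing$, with the same $N$, shows that
it is $\chi^m_{(\alpha_i\vert\beta_j)}(\x)$. Theorem~\ref{thm:minor} with $N=1$
gives $X_{ij}=\chi^m_{(1^{\beta_j+1})/(1^{\delta_i+1})}(\x)$. The block
$UZ^{-1}V$ is present only if $q\geq1$, and then $m\geq1$. In this case
\eqref{eq:entries} gives $Z_{rs}=e_{r-s}$, so that
$(Z^{-1})_{rs}=(-1)^{r-s}h_{r-s}$, and the $(i,j)$ entry of $UZ^{-1}V$ is
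$h_{\alpha_i-\gamma_j}$. This equals $\chi^m_{(\alpha_i)/(\gamma_j)}(\x)$,
because for $m\geq1$ a tableau contained in the first row is an arbitrary
weakly increasing word in $\ov1,1,\dots,\ov n,n$. Thus \eqref{eq:Schur} is
\eqref{eq:Giambelli}.
\end{proof}

\end{document}
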